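\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,centering]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Lower Semi-Continuity of Non-Local Functionals\\ without Young Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Elbau, a non-local functional
\[ \J(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y \]
on $L^p(X;\R^n)$ is weakly sequentially lower semi-continuous precisely when, for each $\psi\in L^p(X;\R^n)$, the partial integral $w\mapsto\int_Xf(x,y,w,\psi(y))\dd y$ is convex for almost every $x$.

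We give a short and elementary proof, under the original hypotheses and for all $p\in[1,\infty]$. It rests on the observation that, under the convexity condition, mollifying or truncating a function can increase $\J$ only by a uniformly small amount.
\end{abstract}

\section{Introduction}
This note is concerned with double integrals
\[ \J:L^p(X;\R^n)\to\R\cup\{\infty\},\quad\J(u)=\int_X\int_Xf(x,y,u(x),u(y))\dd x\dd y. \]
They serve as energies in image processing and in peridynamics, see \cite{Elbau,BellidoMoraCorral} and the references there. To minimise them by the direct method, one has to know when they are weakly sequentially lower semi-continuous. Elbau \cite[Theorem~11]{Elbau} found that the answer is the convexity of the functions
\begin{equation}\label{eqPhi}
\Phi_{x,\psi}:\R^n\to\R,\quad\Phi_{x,\psi}(w)=\int_Xf(x,y,w,\psi(y))\dd y.
\end{equation}
His argument uses the existence theorem and the fundamental theorem for Young measures, the product structure of the Young measure generated by $(u_k(x),u_k(y))$, and a localisation lemma based on Aumann's measurable selection theorem. Our goal is to prove the same theorem with none of these tools. We need only Jensen's inequality, basic Lebesgue integration, and weak compactness in $L^p$.

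The hypotheses are listed in Section~\ref{seSetting}. In Section~\ref{seEstimates}, we compare $\J(u)$ with the value of $\J$ at a mollification and at a truncation of $u$. The first comparison deals with oscillations and the second with concentrations. The theorem is proved in Section~\ref{seTheorem}. There we also show by an example that two uniform integrability assertions in the original proof can fail for $1<p<\infty$. The present proof does not depend on them.

The subject began with the work of Pedregal~\cite{Pedregal1997}, who identified the product structure mentioned above. For integrands independent of $x$ and $y$, the criterion reduces to separate convexity~\cite{BevanPedregal,Munoz}. Later treatments of the inhomogeneous case include \cite{Pedregal2016} and the Young measure approach of Bellido and Mora-Corral~\cite{BellidoMoraCorral}, and an averaged convexity condition for multi-point energies appears in~\cite{EvgrafovPedregal}. Several ingredients below are borrowed. Mollification combined with Jensen's inequality is a classical device for local functionals, used by Serrin~\cite{Serrin}, and truncation of weakly convergent sequences is standard as well, see~\cite{FonsecaLeoni}. Jensen's inequality is applied once in each variable, for Young measures, in~\cite{Pedregal1997,Elbau}. In the necessity part, we keep Elbau's oscillating test functions and his approximation by bounded $\psi$, but replace his localisation lemma with a sum over a partition. What we add are this summation and the two estimates of Section~\ref{seEstimates}.

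\section{Admissible Integrands}\label{seSetting}
We fix $m,n\in\N$, $p\in[1,\infty]$, and a bounded, Lebesgue measurable set $X\subset\R^m$, and we abbreviate $L^p=L^p(X;\R^n)$. In $L^\infty$, the word ``weak'' always stands for ``weak-star''.

\begin{definition}
Let $f:X\times X\times\R^n\times\R^n\to\R$ be measurable, continuous in $(w,z)$ for almost every $(x,y)$, and such that $f(x,y,w,z)=f(y,x,z,w)$.

For $p<\infty$, we call $f$ admissible if there are a constant $C>0$ and non-negative functions $\alpha,\alpha_M\in L^1(X\times X)$ and $\beta,\beta_M\in L^1(X)$, $M>0$, such that for almost every $(x,y)$
\begin{align}
f(x,y,w,z)&\ge-\alpha(x,y)-\beta(x)|z|^p-\beta(y)|w|^p-C|w|^p|z|^p&&\text{for all }w,z,\label{eqLower}\\
f(x,y,w,z)&\le\alpha_M(x,y)+\beta_M(x)|z|^p&&\text{whenever }|w|\le M.\label{eqUpper}
\end{align}
For $p=\infty$, we call $f$ admissible if there are $g_M\in L^1(X\times X)$, $M>0$, such that for almost every $(x,y)$
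\begin{equation}\label{eqLocal}
|f(x,y,w,z)|\le g_M(x,y)\quad\text{whenever }|w|,|z|\le M.
\end{equation}
\end{definition}

These are the hypotheses of \cite[Theorem~11]{Elbau}, written out separately for finite and infinite~$p$. From now on, $f$ is admissible. Since \eqref{eqLower} and \eqref{eqUpper} imply a bound of the form \eqref{eqLocal}, the latter is available for every $p$.

It is convenient to separate the two occurrences of $u$ in $\J(u)$. For $\varphi,\psi\in L^p$, let
\[ \B(\varphi,\psi)=\int_X\int_Xf(x,y,\varphi(x),\psi(y))\dd y\dd x=\int_X\Phi_{x,\psi}(\varphi(x))\dd x\in\R\cup\{\infty\}. \]
Then $\B$ is symmetric, it is finite if one of its arguments is bounded, and $\J(u)=\B(u,u)$. We denote truncations by $T_Mu=\chi_{\{|u|\le M\}}u$.

Three facts follow at once from the convergence theorems of integration theory.
\begin{enumerate}
\item[(a)] If $v_k\to v$ almost everywhere and $\sup_k\|v_k\|_\infty<\infty$, then $\J(v_k)\to\J(v)$, by \eqref{eqLocal} and dominated convergence.
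\item[(b)] If $p<\infty$, $v_k\to v$ almost everywhere, and $|v_k|\le\gamma$ for some $\gamma\in L^p(X)$, then $\J(v)\le\liminf_k\J(v_k)$, by \eqref{eqLower} and Fatou's lemma.
\item[(c)] Let $\psi\in L^p$. For almost every $x$, the function $\Phi_{x,\psi}$ is finite and continuous, and it is the pointwise limit of $\Phi_{x,T_N\psi}$ as $N\to\infty$. This is again dominated convergence: for each $M\in\N$, a single function in $L^1(X\times X)$ bounds $|f(x,y,w,z)|$ for all $|w|\le M$ and $|z|\le|\psi(y)|$.
\end{enumerate}

We also recall the Dunford--Pettis theorem, see e.g.\ \cite{FonsecaLeoni}: a bounded subset of $L^1$ is weakly relatively sequentially compact if and only if it is uniformly integrable. A sequence $(u_k)$ that converges weakly in $L^p$ does so in $L^1$, and therefore satisfies
\begin{equation}\label{eqTails}
\lim_{M\to\infty}\sup_k\|u_k-T_Mu_k\|_1=0.
\end{equation}

\section{Mollification and Truncation}\label{seEstimates}
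Both results of this section assume the convexity condition
\begin{equation}\label{eqConvex}
\text{for each $\psi\in L^p$, the function $\Phi_{x,\psi}$ is convex for almost every $x\in X$.}\tag{C}
\end{equation}
The exceptional null set is allowed to depend on $\psi$.

We first treat uniformly bounded sequences. A mollification is an average of translates, and a change of variables moves a translation from the function onto the integrand. Its effect is then small, however fast the function oscillates.

\begin{proposition}\label{thBounded}
If \eqref{eqConvex} holds and $u_k\to u$ weakly in $L^\infty$, then $\J(u)\le\liminf_k\J(u_k)$.
\end{proposition}
\begin{proof}
Let $M>\sup_k\|u_k\|_\infty$. Extend $f$ by zero for $(x,y)\notin X\times X$, and extend functions on $X$ by zero to $\R^m$. By the continuity of translations in $L^1$ (Lemma~\ref{thTranslation}),
\[ \omega(\delta)=\sup_{|h|,|h'|\le\delta}\int_{\R^m}\int_{\R^m}\sup_{|w|,|z|\le M}|f(x-h,y-h',w,z)-f(x,y,w,z)|\dd x\dd y \]
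tends to zero as $\delta\to0$. If $\|v\|_\infty\le M$ and $|h|,|h'|\le\delta$, the translates $\tau_hv=v(\cdot+h)$ satisfy
\[ \B(\tau_hv,\tau_{h'}v)=\int_{\R^m}\int_{\R^m}f(x-h,y-h',v(x),v(y))\dd x\dd y\le\J(v)+\omega(\delta). \]

Let $\mu_\delta$ be the uniform probability measure on the ball $\{|h|\le\delta\}\subset\R^m$, and put $v^\delta(x)=\int v(x+h)\dd\mu_\delta(h)$. For each fixed $\psi\in L^\infty$, Jensen's inequality for $\Phi_{x,\psi}$, integrated over $x\in X$, gives $\B(v^\delta,\psi)\le\int\B(\tau_hv,\psi)\dd\mu_\delta(h)$. By symmetry, the same holds in the second argument of $\B$. Hence
\begin{equation}\label{eqMollification}
\J(v^\delta)\le\int\B(\tau_hv,v^\delta)\dd\mu_\delta(h)\le\iint\B(\tau_hv,\tau_{h'}v)\dd\mu_\delta(h')\dd\mu_\delta(h)\le\J(v)+\omega(\delta).
\end{equation}

Weak convergence implies $u_k^\delta(x)\to u^\delta(x)$ for every $x$. So (a) and \eqref{eqMollification} yield
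\[ \J(u^\delta)=\lim_{k\to\infty}\J(u_k^\delta)\le\liminf_{k\to\infty}\J(u_k)+\omega(\delta). \]
As $\delta\to0$, we have $u^\delta\to u$ almost everywhere by Lebesgue's differentiation theorem, and thus $\J(u^\delta)\to\J(u)$ by (a).
\end{proof}

For unbounded sequences, the lower bound \eqref{eqLower} alone would allow large values on small sets to lower the energy. Convexity prevents this.

\begin{lemma}\label{thTruncation}
If \eqref{eqConvex} holds, $p<\infty$, and $(u_k)$ converges weakly in $L^p$, then there are numbers $\varepsilon_M$ with $\lim_{M\to\infty}\varepsilon_M=0$ such that
\[ \J(T_Mu_k)\le\J(u_k)+2\varepsilon_M\quad\text{for all }k,M\in\N. \]
\end{lemma}
\begin{proof}
Let $R=\sup_k\|u_k\|_p^p$ and $\|\psi\|_p^p\le R$. Integrating \eqref{eqLower} and \eqref{eqUpper} over $y$, we find for almost every $x$ and all $w$ that
\[ \Phi_{x,\psi}(0)-\Phi_{x,\psi}(w)\le a(x)+c|w|^p, \]
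where $a(x)=\int_X(\alpha+\alpha_1)(x,y)\dd y+R(\beta+\beta_1)(x)$ is integrable and $c=\|\beta\|_1+CR$. By convexity, this improves to
\[ \Phi_{x,\psi}(0)-\Phi_{x,\psi}(w)\le\frac{\Phi_{x,\psi}(0)-\Phi_{x,\psi}(tw)}t\le\frac{a(x)}t+ct^{p-1}|w|^p\quad\text{for all }t\in(0,1]. \]
We insert $w=u_k(x)$ and integrate over $\{|u_k|>M\}$ to obtain
\begin{equation}\label{eqTruncation}
\B(T_Mu_k,\psi)\le\B(u_k,\psi)+\varepsilon_M,\quad\text{where}\quad\varepsilon_M=\inf_{0<t\le1}\sup_k\int_{\{|u_k|>M\}}\Big(\frac at+ct^{p-1}|u_k|^p\Big)\dd x.
\end{equation}
The domain of integration has measure at most $RM^{-p}$. For fixed $t$, the integral of $a/t$ therefore tends to zero as $M\to\infty$, uniformly in $k$. If $p=1$, so does the integral of the second term, by~\eqref{eqTails}. If $p>1$, that integral is at most $cRt^{p-1}$, and $t$ may be taken arbitrarily small. In both cases, $\varepsilon_M\to0$.

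Finally, \eqref{eqTruncation} with $\psi=T_Mu_k$ and with $\psi=u_k$ gives
\[ \J(T_Mu_k)\le\B(u_k,T_Mu_k)+\varepsilon_M=\B(T_Mu_k,u_k)+\varepsilon_M\le\J(u_k)+2\varepsilon_M.\qedhere \]
\end{proof}

\section{Characterisation of Weak Lower Semi-Continuity}\label{seTheorem}
We can now prove the theorem in full.

\begin{theorem}[Elbau]\label{thMain}
Let $p\in[1,\infty]$ and let $f$ be admissible. Then $\J$ is sequentially lower semi-continuous for the weak topology of $L^p(X;\R^n)$ (the weak-star topology if $p=\infty$) if and only if \eqref{eqConvex} holds.
\end{theorem}

\begin{proof}
Suppose first that $\J$ is sequentially lower semi-continuous. Pointwise limits of convex functions are convex, so by (c) it suffices to verify \eqref{eqConvex} for bounded $\psi$. Fix $w_1,w_2\in\Q^n$ and $M>\max\{|w_1|,|w_2|,\|\psi\|_\infty\}$, put $w_0=\frac12(w_1+w_2)$, and define $D\in L^1(X)$ by
\[ D(x)=\tfrac12\Phi_{x,\psi}(w_1)+\tfrac12\Phi_{x,\psi}(w_2)-\Phi_{x,\psi}(w_0). \]
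It is enough to show that $D\ge0$ almost everywhere. Indeed, there are only countably many pairs $(w_1,w_2)$, and a continuous function that is midpoint convex on $\Q^n$ is convex.

Let $A\subset X$ be measurable. If $\|v\|_\infty\le M$ and $v=\psi$ outside $A$, then the four integrands in $\B(v,v)-\B(v,\psi)-\B(\psi,v)+\B(\psi,\psi)$ cancel outside $A\times A$. Thus
\begin{equation}\label{eqSecondDifference}
|\J(v)-2\B(v,\psi)+\J(\psi)|\le4\int_A\int_Ag_M\dd x\dd y.
\end{equation}
We apply this to functions $v_0,v_1,v_2,\dots$ that equal $\psi$ outside $A$. On $A$, we set $v_0=w_0$, and for $k\ge1$ we set $v_k(x)=w_1$ if $\sin(kx_1)>0$ and $v_k(x)=w_2$ otherwise. The characteristic functions of the sets $\{\sin(kx_1)>0\}$ converge weakly in $L^\infty(X)$ to $\frac12$. Hence $v_k\to v_0$ weakly in $L^p$, and $\B(v_k,\psi)-\B(v_0,\psi)\to\int_AD\dd x$. With \eqref{eqSecondDifference}, we get
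\[ 0\le\liminf_{k\to\infty}\J(v_k)-\J(v_0)\le2\int_AD\dd x+8\int_A\int_Ag_M\dd x\dd y. \]
Now partition $\{D<0\}$ into finitely many measurable sets $A$ of diameter at most $\delta$ and add up these inequalities. The sets $A\times A$ are disjoint and lie in $\{|x-y|\le\delta\}$, so
\[ \int_{\{D<0\}}|D|\dd x\le4\iint_{\{(x,y)\in X\times X\,:\,|x-y|\le\delta\}}g_M\dd x\dd y. \]
The right-hand side tends to zero with $\delta$, and so $D\ge0$ almost everywhere.

\medskip
Conversely, assume \eqref{eqConvex} and let $u_k\to u$ weakly in $L^p$. The case $p=\infty$ is Proposition~\ref{thBounded}, so let $p<\infty$. Passing to a subsequence, we may assume that $\J(u_k)$ tends to the lower limit $L$ of the original sequence, and that $|u_k|$ converges weakly in $L^p(X)$ to some $\gamma$. The latter uses reflexivity if $p>1$ and the Dunford--Pettis theorem if $p=1$.

For each $M\in\N$, let $\bar u_M$ be the weak limit in $L^\infty$ of some subsequence of $(T_Mu_k)_k$. Then
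\[ \J(\bar u_M)\le L+2\varepsilon_M,\qquad|\bar u_M|\le\gamma\ \text{ almost everywhere},\qquad\|u-\bar u_M\|_1\le\sup_k\|u_k-T_Mu_k\|_1. \]
The first inequality combines Proposition~\ref{thBounded} and Lemma~\ref{thTruncation}. The second follows by taking weak limits in $e\cdot T_Mu_k\le|u_k|$ for a countable dense set of unit vectors $e$. The third is the weak lower semi-continuity of the norm. By \eqref{eqTails}, we have $\bar u_M\to u$ in $L^1$, and hence almost everywhere along a subsequence. Now (b) gives $\J(u)\le L$.
\end{proof}

The proof in \cite{Elbau} has no counterpart to Lemma~\ref{thTruncation}. It infers instead from the growth conditions that the sequences $(x,y)\mapsto f^-(x,y,u_k(x),u_k(y))$ and $y\mapsto f(x,y,w,u_k(y))$ are uniformly integrable, where $f^-$ is the negative part of $f$. For $1<p<\infty$, both can fail even under \eqref{eqConvex}, so that the Young measure argument also needs an additional step to handle concentrations.

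\begin{example}
Let $X=(0,1)$, $n=1$, $1<p<\infty$, and $s=\chi_{(0,1/2)}-\chi_{[1/2,1)}$. The integrand
\[ f(x,y,w,z)=s(y)|w|^p+s(x)|z|^p \]
is admissible, and it satisfies \eqref{eqConvex} because $\Phi_{x,\psi}(w)=s(x)\|\psi\|_p^p$ does not depend on $w$. The functions $u_k=k^{1/p}\chi_{(0,1/k)}$, $k\ge2$, converge weakly to zero in $L^p$. However, $f^-(x,y,u_k(x),u_k(y))=k$ on the set $(0,\frac1k)\times(\frac12,1)$, which has measure $\frac1{2k}$, and $|f(x,y,0,u_k(y))|=k$ for $y\in(0,\frac1k)$. So neither sequence has a uniformly integrable subsequence.
\end{example}

\appendix
\section{Continuity of Translations}
In Proposition~\ref{thBounded}, we used that translations are continuous in $L^1$ for functions with values in a space of continuous functions. For completeness, we reduce this standard fact to the scalar case.

\begin{lemma}\label{thTranslation}
Let $K\subset\R^N$ be compact. Let $F:\R^d\times K\to\R$ be such that $F(\cdot,\xi)$ is measurable for every $\xi$, $F(s,\cdot)$ is continuous for almost every $s$, and $\sup_{\xi\in K}|F(\cdot,\xi)|\in L^1(\R^d)$. Then
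\[ \lim_{h\to0}\int_{\R^d}\sup_{\xi\in K}|F(s-h,\xi)-F(s,\xi)|\dd s=0. \]
\end{lemma}
\begin{proof}
For $r>0$, let $o_r(s)=\sup\{|F(s,\xi)-F(s,\xi')|:\xi,\xi'\in K,\ |\xi-\xi'|<r\}$. All suprema here are measurable, since for almost every $s$ they can be taken over a countable dense subset of~$K$. By uniform continuity and dominated convergence, $\|o_r\|_1\to0$ as $r\to0$. Cover $K$ by open balls of radius $r$ with centres $\xi_1,\dots,\xi_\ell\in K$. The integral in the statement is then at most
\[ 2\|o_r\|_1+\sum_{i=1}^\ell\|F(\cdot-h,\xi_i)-F(\cdot,\xi_i)\|_1. \]
Let first $h\to0$ and then $r\to0$.
\end{proof}

\end{document}
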